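# One Round of Faulty Measurements Makes Optimal Surface Code Decoding #P-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the complexity of exact maximum-likelihood decoding for the planar surface code with phenomenological noise, at all noise rates below threshold. In each of $T$ rounds every qubit is flipped with probability $p>0$, and every measurement before the last round is wrong with probability $q$. The rates are fixed, so the only input is the syndrome. If $q=0$ or $T=1$, the problem is known to be in polynomial time by matchgates. We prove that it is #P-hard in all remaining cases. These include $T=2$, and the standard setting in which $T$ equals the code distance. This settles the worst-case complexity of optimal decoding with imperfect measurements, in a model where minimum-weight decoding is easy.

The proof makes a syndrome simulate a planar Holant problem. Its main ingredient is a theorem on the homogeneous Ising model. In the paramagnetic phase of any slab with at least two layers, a cross of geometrically spaced spins defines a signature that violates the matchgate identity. The violation can be made exponentially larger than all errors of the simulation, and we use it to interpolate a cross-over.

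## 1 Introduction

The surface code protects a qubit by repeatedly measuring local parity checks. A decoder reads the resulting syndrome and guesses the logical class of the error. Dennis, Kitaev, Landahl and Preskill [DKLP02] analyzed this task under independent qubit and measurement errors, now called *phenomenological noise*. They showed that a most likely single error can be found in polynomial time by minimum-weight matching. The optimal rule is different. *Maximum-likelihood decoding* (MLD) sums over all errors in each class and returns the more likely class.

When measurements are perfect, the decoding graph is planar. Bravyi, Suchara and Vargo [BSV14] used matchgates to give an exact polynomial-time MLD algorithm for that case. With faulty measurements the graph has several layers, and their algorithm does not apply. Tobias, Breuckmann and Placke [TBP26] describe MLD with imperfect measurements as an open problem, and propose an approximate Monte Carlo decoder.

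The known hardness results do not reach this model. Iyer and Poulin [IP15] proved #P-hardness when the code is part of the input. Fischer and Miyake [FM24] proved it for the surface code when the input specifies a separate Pauli channel for each qubit. Their channels correlate $X$ and $Z$ errors and forbid most errors outright. For uniform noise, Walters and Turner [WT26], Gu, Wang and Kubica [GWK26], and Bazzi and Khater [BK26] proved hardness of *minimum-weight* decoding. Their settings involve color codes, $Y$ errors, or a transversal gate, so that a single fault can trigger more than two checks. In our model a fault triggers at most two, and any hardness has to come from counting.

In this paper we show that the matchgate algorithm covers all tractable cases below threshold, unless $\mathrm{FP}=\#\mathrm P$. A single round of faulty measurements makes MLD #P-hard.

The difficulty is that very little can be constructed. We cannot delete an edge or change a weight, so no gadget is ever isolated. We can only place defects far apart, and then they behave approximately like the vertices of a perfect matching problem. With a bounded number of layers this matching problem is planar, since crossing strings are longer than their uncrossed versions. The effect that causes hardness is therefore exponentially small.

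We use two scales, $r\ll N$. Our gadget brings two strings within distance $r$ of each other, where they cross at a cost $e^{-O(r)}$. Unwanted interactions between gadgets cost $e^{-\Omega(N)}$. This leaves enough precision to cancel the planar terms by interpolation and obtain a cross-over. Removing planarity with an interpolated cross-over is a technique from Holant problems; see Cai and Fan [CF23]. Extracting counts from a decoder by binary search goes back to [IP15].

## 2 Preliminaries and Our Main Theorem

The decoding graph $\Gamma$ for the unrotated planar code of distance $L$ with $T$ rounds is defined as follows. Take the lattice box $\{0,\dots,L\}\times[L]\times[T]$. Contract the face $x_1=0$ to a vertex $\beta_0$ and the face $x_1=L$ to a vertex $\beta_1$, and delete loops. Edges within a layer represent qubit flips, and edges between layers represent measurement errors.

An *error* $D$ contains each edge independently, with probability $p$ for the first kind and $q$ for the second. Let $\partial D$ be its set of odd-degree vertices. Its *syndrome* is $\partial D\setminus\{\beta_0,\beta_1\}$. Its *class* is the degree of $\beta_0$ in $D$ modulo 2.

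Fix $p\in(0,\frac12)$, $q\in[0,\frac12)$, and a polynomially bounded, polynomial-time computable function $T=T(L)$. We assume that either $T\equiv1$ or $T(L)\ge2$ for all $L$.

**Problem:** $\mathrm{MLD}(p,q,T)$.

**Input:** $L$ in unary, and a syndrome $S$.

**Output:** A class of largest joint probability with $S$. Ties may be broken arbitrarily.

We say that $(p,q,T)$ is *below threshold* if the optimal decoder fails with probability $e^{-\Omega(L)}$. Our theorem needs a weaker condition, which we state in terms of the Ising model.

For a finite multigraph with edge set $E$ and weights $t_e\in[0,1)$, let $t^D=\prod_{e\in D}t_e$ and
$$Z_E(A)=\sum_{D\subseteq E,\ \partial D=A}t^D,\qquad Z_E=Z_E(\emptyset),\qquad \langle A\rangle=Z_E(A)/Z_E .$$
By the high-temperature expansion, $\langle A\rangle$ is the expectation of $\prod_{v\in A}\sigma_v$ in the Ising ferromagnet with couplings $J_e=\operatorname{artanh}t_e$. We write $G(u,v)=\langle\{u\}\triangle\{v\}\rangle$. A subscript on $G$ or $\langle\cdot\rangle$ names the graph, and a vertex set stands for its induced subgraph.

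We use Griffiths' inequalities [KS68] throughout: $\langle A\triangle B\rangle\ge\langle A\rangle\langle B\rangle$, and $\langle A\rangle$ is nondecreasing in each $t_e$. Thus deleting edges can only decrease correlations, and contracting edges can only increase them.

Our weights are $t=p/(1-p)$ within layers and $z=q/(1-q)$ between layers. For $|S|$ odd, the two class probabilities are proportional to
$$\langle S\cup\{\beta_0\}\rangle_\Gamma\quad\text{and}\quad\langle S\cup\{\beta_1\}\rangle_\Gamma. \tag{1}$$

On the slab $\mathbb S=\mathbb Z^2\times[T]$, define $G_{\mathbb S}$ as the increasing limit over finite boxes. Its *mass* is
$$m=m_T=-\lim_{n\to\infty}\tfrac1n\ln G_{\mathbb S}(u,u+ne_1).$$
By Griffiths' inequalities the limit exists, is independent of $u$, and satisfies
$$0\le m\le\ln(1/t),\qquad G_{\mathbb S}(u,u+ne_1)\le e^{-mn}. \tag{2}$$
We call $(p,q,T)$ *paramagnetic* if $\liminf_L m_{T(L)}>0$.

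**Theorem 1.** *Suppose $(p,q,T)$ is paramagnetic. Then $\mathrm{MLD}(p,q,T)$ is #P-hard under polynomial-time Turing reductions, unless (1) $T\equiv1$ or (2) $q=0$. For rational $p$ and $q$, the problem is in $\mathrm{FP}$ in these two cases, and is in $\mathrm{FP}^{\#\mathrm P}$ in all cases.*

**Proposition 2.** *Each of the following implies that $(p,q,T)$ is paramagnetic:*

1. *$(p,q,T)$ is below threshold;*
2. *$p,q<1/6$.*

For comparison, the optimal threshold for $p=q$ and $T=L$ is numerically about $3.3\%$ [OAIM04].

Case (1) of Theorem 1 is due to [BSV14]. The graph is planar, and both class probabilities can be computed by Pfaffians. In case (2) the layers are independent instances of case (1), and we convolve their class probabilities modulo 2. For rational rates the class probabilities are #P functions divided by a common denominator, which gives the upper bound. It remains to prove hardness.

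We will go through a planar Holant problem. A *network* $\Omega$ is a loopless plane multigraph with edge weights and two kinds of vertices. An *ordinary* vertex carries the Exact-One function. A *gate* has degree 4 and carries a signature $g$. Thus $\operatorname{Holant}(\Omega)$ sums over all edge sets that cover each ordinary vertex exactly once. Each term is the product of the weights of the chosen edges and the values of the gates.

Number the inputs of a signature $f$ of arity 4 cyclically, and write $f_A$ for its value when exactly the inputs in $A$ are 1. All our signatures of arity 4 have $f_\emptyset=1$ and vanish for odd $|A|$. Put
$$\delta(f)=f_{1234}-f_{12}f_{34}-f_{14}f_{23}+f_{13}f_{24}.$$
The matchgate identity is $\delta(f)=0$. Our $g$ will have the symmetries of a square:
$$g_{12}=g_{23}=g_{34}=g_{14}=a,\qquad g_{13}=g_{24}=b,\qquad g_{1234}=c. \tag{3}$$

A *query* is a network with all weights 1 and an odd number of ordinary vertices, each of degree at most 3. It has two marked ordinary vertices $v_0,v_1$ of degree 1, which lie on the outer face and have ordinary neighbors. An *answer* is an index $i\in\{0,1\}$ such that
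$$\operatorname{Holant}(\Omega-v_i)\ge\operatorname{Holant}(\Omega-v_{1-i})-1. \tag{4}$$

Section 3 collects correlation estimates, and Section 4 constructs $g$. Section 5 shows that a decoder answers queries. Section 6 uses the answers to count perfect matchings.

## 3 Ising Correlations in a Slab

We first recall the random-line representation; see [Aiz82, CIV03]. Order the vertices and the edges. Given $D$ with $\partial D=A$, start at the first vertex $u$ of $A$. At the current vertex, inspect the uninspected edges in order until one belongs to $D$, and move along it. Stop on reaching $A\setminus\{u\}$. By parity the walk cannot get stuck earlier. Remove the two ends of this *line* from $A$ and repeat.

The outcome is a family $\gamma$ of lines that pairs up $A$. Let $\Delta(\gamma)$ be the set of inspected edges. A set $D$ with $\partial D=A$ produces $\gamma$ exactly when $D\cap\Delta(\gamma)$ is the edge set of $\gamma$. Hence
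$$\langle A\rangle=\sum_\gamma\rho_E(\gamma),\qquad \rho_E(\gamma)=t^\gamma Z_{E\setminus\Delta(\gamma)}/Z_E .$$

The following facts are standard. Part (a) contains the Gaussian inequality [New75], and part (c) is a form of the Simon–Lieb inequality [Sim80, Lie80].

**Lemma 3.**

*(a) The families that induce a given pairing $\pi$ have total weight at most $\prod_{uv\in\pi}G(u,v)$. If the line from $u$ to $v$ must visit $x$, its factor may be replaced by $G(u,x)G(x,v)$.*

*(b) Let $\Delta,\Delta'\subseteq E$ be disjoint, and let $J=\max_eJ_e$. Then*
$$0\le\ln\frac{Z_{E\setminus(\Delta\cup\Delta')}\,Z_E}{Z_{E\setminus\Delta}\,Z_{E\setminus\Delta'}}\le2J^2|E|^2\max G(x,x')^2,$$
*where $x$ and $x'$ range over the endpoints of edges in $\Delta$ and $\Delta'$ respectively.*

*(c) For a vertex set $U$ containing $u$,*
$$G(u,v)\le G_U(u,v)+\sum_{xx'\in E,\ x\in U,\ x'\notin U}G_U(u,x)\,t_{xx'}\,G(x',v),$$
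*where the first term is 0 if $v\notin U$.*

*Proof.* If $\gamma$ consists of an initial piece $\gamma'$ followed by $\gamma''$, then $\rho_E(\gamma)=\rho_E(\gamma')\rho_{E\setminus\Delta(\gamma')}(\gamma'')$. A piece from $u$ to $x$ that meets $x$ only at its end is a possible outcome for $\{u,x\}$ in the graph of edges not yet inspected. Such pieces have total weight at most $G(u,x)$. Summing over the pieces from last to first proves (a).

For (b), multiply the couplings on $\Delta$ and $\Delta'$ by parameters $\theta,\theta'\in[0,1]$. The logarithm is the integral over $[0,1]^2$ of the mixed derivative of the log partition function. This derivative is
$$\sum_{uv\in\Delta,\ u'v'\in\Delta'}J_{uv}J_{u'v'}\operatorname{Cov}(\sigma_u\sigma_v,\sigma_{u'}\sigma_{v'}).$$
Each covariance is nonnegative. By (a), it is at most $G(u,u')G(v,v')+G(u,v')G(v,u')$.

For (c), the lower bound in (b) gives $\rho_E(\gamma')\le\rho_F(\gamma')$ whenever $\gamma'\subseteq F\subseteq E$. So the lines that stay in $U$ contribute at most $G_U(u,v)$. Cut every other line just after its first edge $xx'$ leaving $U$. Take $F$ to be the edges within $U$ together with the pendant edge $xx'$. The initial pieces then sum to at most $G_U(u,x)t_{xx'}$, and their continuations to at most $G(x',v)$. ∎

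We identify a point $x\in\mathbb Z^2$ with the vertex $(x,o)$ in the middle layer $o=\lceil T/2\rceil$. The next lemma shows that (2) is nearly attained inside a tube.

**Lemma 4.** *For $h\ge1$, let $Q_h=[-h,3h]\times[-h,h]\times[T]$. Then*
$$G_{Q_h}(0,2he_1)\ge e^{-2mh}/(8hT)^2 .$$

*Proof.* Let $U=(-h,h)^2\times[T]$. Let $\varphi$ be the maximum, over $u=(0,0,i)$, of $\sum G_U(u,x)t$, where the sum is over the fewer than $8hT$ edges $xx'$ leaving $U$. Applying Lemma 3(c) to translates of $U$ a total of $j$ times gives $G_{\mathbb S}(0,jhe_1)\le\varphi^j$. Hence $\varphi\ge e^{-mh}$.

So $G_U(u,x)t\ge e^{-mh}/(8hT)$ for some $u$ and some edge $xx'$. By symmetry we may take $x'_1=h$. Reflecting in the plane $x_1=h$ and applying Griffiths' inequality gives the claimed bound for $G_{Q_h}(u,u+2he_1)$.

It remains to show that this correlation is largest in layer $o$. We use the reflection argument of [MM77]. Suppose $2i\le T$. For $v$ in layers $i+1,\dots,2i$, let $\bar v$ be its mirror image across height $i+\frac12$, and put $s_v=\sigma_v+\sigma_{\bar v}$ and $d_v=\sigma_v-\sigma_{\bar v}$.

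Up to an additive constant, $\sum J_{vw}\sigma_v\sigma_w$ is a polynomial with nonnegative coefficients in the $s_v$, the $d_v$, and the spins above layer $2i$. So is
$$\sigma_v\sigma_w-\sigma_{\bar v}\sigma_{\bar w}=\tfrac12(s_vd_w+d_vs_w).$$
Every monomial in these variables has a nonnegative sum over all spin configurations. Expanding the Gibbs weight shows that the correlation in layer $i+1$ is at least that in layer $i$. The up-down symmetry of $Q_h$ finishes the proof. ∎

*Proof of Proposition 2.* For every syndrome, the class probabilities are proportional to $\langle A\rangle_\Gamma$ and $\langle A\triangle\{\beta_0,\beta_1\}\rangle_\Gamma$ for some $A$. Each is at least $G_\Gamma(\beta_0,\beta_1)$ times the other. So every decoder fails with probability at least $G_\Gamma(\beta_0,\beta_1)/2$.

Concatenate three tubes with $h=\lceil L/6\rceil$, and contract their parts in $x_1\le0$ and in $x_1\ge L$. For large $L$ the result embeds in $\Gamma$. Hence $G_\Gamma(\beta_0,\beta_1)\ge e^{-m(L+5)}L^{-O(1)}$, which proves the first claim.

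If $\partial D=\{u,v\}$, then $D$ is an edge-disjoint union of a self-avoiding $u$–$v$ path and an even subgraph. Therefore $G_{\mathbb S}(0,ne_1)\le\sum_{j\ge n}6\cdot5^{j-1}\max(t,z)^j$. This decays exponentially, uniformly in $T$, when $p,q<1/6$. ∎

From now on we assume that $(p,q,T)$ is paramagnetic, $q>0$ and $T\ge2$. We take $L$ large enough that $m\ge m_0$ for a constant $m_0>0$. Constants depend only on $p$, $q$ and the function $T$.

We need diagonal steps to cost strictly more than axis steps. For finite-range models on $\mathbb Z^d$ this follows from Ornstein–Zernike theory [CIV03]. We give a direct proof that is uniform in $T$, using Carne's Chebyshev expansion [Car85].

**Lemma 5.** *There is a constant $\eta\in(0,\frac12]$ such that $G_{\mathbb S}(u,v)\le e^{-m\|u-v\|}$, where*
$$\|x\|=\max\Big\{|x_1|,\ |x_2|,\ \tfrac{1+\eta}{2}(|x_1|+|x_2|)\Big\}.$$

*Proof.* Fix $u$, and write $F(i,j)=G_{\mathbb S}(u,u+ie_1+je_2)$. Let $x=v-u$. By symmetry assume $x_1,x_2\ge0$. Reflect $u$ in the two coordinate planes and the diagonal plane through $v$. Griffiths' inequality gives
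$$G_{\mathbb S}(u,v)^2\le\min\{F(2x_1,0),\ F(0,2x_2),\ F(x_1+x_2,x_1+x_2)\}.$$
By (2), $G_{\mathbb S}(u,v)\le e^{-m\max(x_1,x_2)}$. It now suffices to prove $F(n,n)\le e^{-(1+\eta)mn}$.

Conditioned on the spins in the plane $x_1=u_1$, the two sides of a symmetric box are independent mirror copies. So any real function of one side, multiplied by its mirror image, has nonnegative expectation. Apply this to $\sum_{j\ge0}c_j(\sigma_{u+je_1}\pm\sigma_{u+je_1+ne_2})$. We find that both sequences $\big(F(j,0)\pm F(j,n)\big)_{j\ge0}$ have positive semidefinite Hankel matrices.

By Hamburger's theorem they are moment sequences of positive measures. The moments are at most $2e^{-mj}$ in absolute value, so the measures are supported on $[-e^{-m},e^{-m}]$. Take half their difference and rescale. We obtain a signed measure $\nu$ on $[-1,1]$, of total variation at most 1, with
$$\int\xi^j\,d\nu(\xi)=e^{mj}F(j,n)\in[0,\,e^{mj-mn}].$$

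Let $\mathsf T_j$ be the Chebyshev polynomials, and let $Y_n$ be a sum of $n$ independent uniform signs. Then $\xi^n=\mathbb E\,\mathsf T_{|Y_n|}(\xi)$. Also $|\mathsf T_j|\le1$ on $[-1,1]$, and the absolute values of the coefficients of $\mathsf T_j$ sum to at most $3^j$. Splitting at $|Y_n|=\epsilon n$ and using Hoeffding's inequality gives
$$e^{mn}F(n,n)\le(3e^m)^{\epsilon n}e^{-mn}+2e^{-\epsilon^2n/2}.$$
Take $\epsilon=m/(2m+2\ln3)$. Since $m_0\le m\le\ln(1/t)$, the right side is at most $3e^{-\eta mn}$ for a constant $\eta\in(0,\frac12]$. Finally, $F(n,n)^j\le F(jn,jn)$, and letting $j\to\infty$ removes the factor 3. ∎

Define a pseudometric $d$ on $\Gamma$ by collapsing the two boundary faces. For non-boundary vertices $u,v$, put
$$d(u,v)=\min\{\|u-v\|,\ u_1+v_1,\ 2L-u_1-v_1\}.$$
Also put $d(u,\beta_0)=u_1$, $d(u,\beta_1)=L-u_1$ and $d(\beta_0,\beta_1)=L$.

**Corollary 6.** *$G_\Gamma(u,v)\le L^{O(1)}e^{-md(u,v)}$ for all vertices $u,v$.*

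*Proof.* Let $U$ be the set of non-boundary vertices. For $u\in U$, Lemma 3(c), Lemma 5 and $t\le e^{-m}$ give
$$G_\Gamma(u,v)\le e^{-md(u,v)}+LT\sum_{i=0,1}e^{-md(u,\beta_i)}G_\Gamma(\beta_i,v). \tag{5}$$
The same argument in $\Gamma-\beta_1$ gives $G_{\Gamma-\beta_1}(u,\beta_0)\le LTe^{-mu_1}$. Lemma 3(c) applied to $U\cup\{\beta_0\}$ then gives $G_\Gamma(\beta_0,\beta_1)\le(LT)^2e^{-mL}$. Now use (5), first for $v\in\{\beta_0,\beta_1\}$ and then for $v\in U$. ∎

## 4 A Signature That Is Not a Matchgate

Let $\ell\ge4$ be even, let $r=\ell^2$, and let $N=3^kr\le L$ with $k\ge1$. In this section we work in the box $\Lambda=[-3N,3N]^2\times[T]$. Define
$$X_j=\{\pm3^ir\,e_j:0\le i<k\}\quad(j=1,2),\qquad X=X_1\cup X_2.$$
The four *terminals* are $\tau_1=-Ne_1$, $\tau_2=Ne_2$, $\tau_3=Ne_1$ and $\tau_4=-Ne_2$. Write $\tau_A=\{\tau_i:i\in A\}$. Put
$$\alpha=G_\Lambda\big(-\tfrac N2e_1,\tfrac N2e_1\big),\qquad g_A=\frac{\langle X\cup\tau_A\rangle}{\langle X\rangle\,\alpha^{|A|/2}}. \tag{6}$$
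By symmetry, $g$ has the form (3). The point of the next theorem is that its bounds on $g$ are exponential in the small scale $r$ only.

**Theorem 7.** *There is a constant $C\ge1$ such that, if $\ell\ge C\ln L$, then*
$$\langle X\rangle\ge e^{-mN-Cr},\qquad 0\le a,b,c\le e^{Cr},\qquad \delta(g)\ge e^{-Cr}.$$

*Proof.* We have $k\le\ln L\le\ell$. So factors $L^{O(k)}$ and $L^{O(\ell)}$ are at most $e^{O(r)}$.

**Step 1: Two disjoint regions.** Let
$$K_1=\{x\in\Lambda:|x_1|\ge3\ell,\ |x_2|\le|x_1|/3\},$$
and let $\Pi_1$ be the straight path from $-4\ell e_1$ to $4\ell e_1$. Obtain $K_2$ and $\Pi_2$ by a quarter turn, with one change: between $-e_2$ and $e_2$, the path $\Pi_2$ passes through layer $o+1$. This is the only use of $T\ge2$. The regions $R_j=K_j\cup\Pi_j$ are disjoint, and $K_2$ is at $\|\cdot\|$-distance at least $\ell$ from $R_1$.

For $x=3^ir$ with $i<k$, join $xe_j$ to $3xe_j$ by four tubes with $h=x/4$. These tubes lie in $K_j$. Lemma 4 gives
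$$G_{R_j}(xe_j,3xe_j)\ge L^{-O(1)}e^{-2mx}, \tag{7}$$
and the same holds on the negative half-axis. Join $-re_j$ to $re_j$ by $\Pi_j$ together with $(\ell-4)/2$ tubes with $h=\ell$ on each side. These also lie in $R_j$. The path has weight at least $t^{8\ell}z^2$, so
$$G_{R_j}(-re_j,re_j)\ge L^{-O(\ell)}e^{-2mr}. \tag{8}$$

**Step 2: The entries of $g$.** Give each $x\in X\cup\tau_{1234}$ the *radius* $y_x=\|x\|/2$. Distinct points satisfy $\|x-x'\|\ge y_x+y_{x'}$, with equality for consecutive points on a half-axis. The radii in $X$ sum to $N-r$. By Lemmas 3(a) and 5,
$$\langle X\cup\tau_A\rangle\le L^{O(k)}e^{-m(N-r+|A|N/2)}. \tag{9}$$
Pair up consecutive points of $X$ on each axis. This pairing has total length at most $N+r$, so (7) and (8) give $\langle X\rangle\ge e^{-mN-O(r)}$. Lemma 4 and (2) give $L^{-O(1)}e^{-mN}\le\alpha\le e^{-mN}$. The first two claims follow.

**Step 3: A formula for $\delta(g)$.** We use the switching lemma [GHS70, Aiz82] in the following form. For $H\subseteq E=E(\Lambda)$, let
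$$\mu^{A,B}(H)=\frac1{Z_E^2}\sum_{\substack{D_1,D_2\subseteq H\\ \partial D_1=A,\ \partial D_2=B}}t^{D_1}t^{D_2}\prod_{e\in H\setminus(D_1\cup D_2)}t_e^2\prod_{e\notin H}(1-t_e^2).$$
This measure has total mass $\langle A\rangle\langle B\rangle$. Say that $A$ is *even in $H$* if it meets every component of $H$ in an even number of vertices.

The summand depends only on $H$ and $D_1\triangle D_2$. The number of $D_1\subseteq H$ with boundary $A$ equals the number with empty boundary if $A$ is even in $H$, and is zero otherwise. Therefore
$$\mu^{A,B}(H)=\mu^{\emptyset,A\triangle B}(H)\cdot\mathbf 1[A\text{ is even in }H]. \tag{10}$$
In particular $\mu^{\emptyset,\emptyset}[u\leftrightarrow v]=G(u,v)^2$, where $\leftrightarrow$ denotes connection in $H$.

Let $I_A$ indicate that $X\cup\tau_A$ is even in $H$. By (6) and (10),
$$\langle X\rangle^2\alpha^2\delta(g)=\sum_H\mu^{\emptyset,\tau_{1234}}(H)\,(I_\emptyset+I_{13}-I_{12}-I_{14}).$$
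The set $\tau_{1234}$ is even in every contributing $H$. If $\tau_1\leftrightarrow\tau_2$, then $I_\emptyset=I_{12}$ and $I_{13}=I_{14}$, so the term vanishes. The same happens if $\tau_1\leftrightarrow\tau_4$.

What remains is the event $\mathcal A$ that $\tau_{13}$ and $\tau_{24}$ lie in two distinct components. On $\mathcal A$ we have $I_\emptyset=I_{13}$ and $I_{12}=I_{14}$. Hence
$$\langle X\rangle^2\alpha^2\delta(g)=2(P_+-P_-), \tag{11}$$
where
$$P_+=\mu^{X\cup\tau_{13},\,X\cup\tau_{24}}[\mathcal A],\qquad P_-=\mu^{X\cup\tau_{12},\,X\cup\tau_{34}}[\mathcal A].$$
For $X=\emptyset$ this is the avoided-crossing identity of Aizenman, Duminil-Copin, Tassion and Warzel [ADTW19], and $P_-=0$. Here we have to rule out cancellation.

**Step 4: A lower bound on $P_+$.** For a vertex set $U$, let $\mathcal C(U)$ be the set of vertices connected to $U$ in $H$. Suppose $V$ contains $A\cup B$ and is disjoint from $A'\cup B'$. The event $\mathcal C(U)=V$ forbids the edges leaving $V$ and leaves the edges outside $V$ unconstrained. Summing over the latter gives
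$$\mu^{A\cup A',B\cup B'}[\mathcal C(U)=V]=\mu^{A,B}[\mathcal C(U)=V]\,\langle A'\rangle_{\Lambda\setminus V}\langle B'\rangle_{\Lambda\setminus V}.$$
On the support of the measure defining $P_+$, the event $R_1\not\leftrightarrow R_2$ implies $\mathcal A$. Apply the identity first with $U=R_1$ and then with $U=R_2$. Each time, sum over the sets $V$ that avoid the other region and use monotonicity. We get
$$P_+\ge\mu^{\emptyset,\emptyset}[R_1\not\leftrightarrow R_2]\;\langle X_1\rangle_{R_1}\langle X_1\cup\tau_{13}\rangle_{R_1}\langle X_2\rangle_{R_2}\langle X_2\cup\tau_{24}\rangle_{R_2}.$$
Pair up consecutive points in each of the four correlations. Together these pairings use every gap on each axis exactly once. By (7) and (8), the product of the four correlations is at least $L^{-O(\ell)}e^{-4mN}$.

Let $\Delta$ consist of the $O(\ell)$ edges incident to $\Pi_2$. Adding one edge multiplies $Z$ by at most 2. So
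$$\mu^{\emptyset,\emptyset}[H\cap\Delta=\emptyset]=(Z_{E\setminus\Delta}/Z_E)^2\prod_{e\in\Delta}(1-t_e^2)\ge e^{-O(\ell)}.$$
Conditioned on this event, $H$ has the law $\mu^{\emptyset,\emptyset}$ of the graph with edges $E\setminus\Delta$. The conditional probability that $K_2\leftrightarrow R_1$ is then at most $|\Lambda|^2e^{-2m\ell}$, which is at most $\frac12$ for large $C$. Thus
$$P_+\ge L^{-O(\ell)}e^{-4mN}. \tag{12}$$

**Step 5: An upper bound on $P_-$.** The lines of $D_1$ and $D_2$ give a pairing $\pi_1$ of $X\cup\tau_{12}$ and a pairing $\pi_2$ of $X\cup\tau_{34}$. Their union consists of two alternating paths and possibly some cycles, where a doubled pair counts as a cycle. On $\mathcal A$, the first path goes from $\tau_1$ to $\tau_3$ and the second from $\tau_4$ to $\tau_2$. The first path begins with a pair of $\pi_1$ and ends with a pair of $\pi_2$. So it contains an odd number of points of $X$.

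We claim that the pairs in $\pi_1$ and $\pi_2$ have total length at least $4N+\eta r$. Define the *surplus* of a step $x$ on the $j$-th path to be $\|x\|-x_j\ge0$. The total length is $4N$, plus all surpluses, plus the lengths of the cycles.

Suppose the claim fails. Distinct points are at distance at least $r$. Hence there are no cycles, and every step of the $j$-th path strictly increases the $j$-th coordinate. Each path therefore takes at most one point from the other axis. Since $|X_1|$ is even, the parity condition says that exactly one path does so.

By symmetry suppose it is the first. This path contains all of $X_1$, so it has a step from $(-r,0)$ to some $(0,h)$ with $|h|\ge r$. The surplus of this step is at least $(1+\eta)r-r=\eta r$, a contradiction. The claim follows.

By Lemmas 3(a) and 5, $P_-\le L^{O(k)}e^{-4mN-m\eta\ell^2}$. Comparing with (12) gives $P_-\le P_+/2$ when $C$ is large. Now (9), (11) and (12) give $\delta(g)\ge L^{-O(\ell)}e^{-2mr}\ge e^{-O(r)}$. ∎

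## 5 Simulating Networks by Syndromes

A plane graph of maximum degree 4 has an orthogonal grid drawing of polynomial size with the same embedding, and one can be found in polynomial time [Tam87]. In a query we can refine the grid and prolong the two marked pendant edges through the outer face. So there is a polynomial $W=W(M)\ge M$ with the following property. Every query of size at most $M$ has such a drawing in $[0,W]^2$, with $v_0=(0,0)$, $v_1=(W,0)$, and everything else in $0<x_1<W$.

Given $r=\ell^2\le M$, choose the least $k\ge1$ with
$$N=3^kr\ge W^4,\qquad\text{and put}\qquad L=(10W+8)N. \tag{13}$$
These parameters determine $g$ by (6). In particular, $g$ does not depend on the query.

**Theorem 8.** *Suppose $M$ is sufficiently large and $\ell\ge C\ln L$. Then every query of size at most $M$ can be answered, for this signature $g$, in time $M^{O(1)}$ with one call to $\mathrm{MLD}(p,q,T)$ at distance $L$.*

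*Proof.* **Step 1: The syndrome.** Map the drawing into the middle layer by $x\mapsto10Nx+(4N,4N)$. Mark all points of the drawing that lie in $(N\mathbb Z)^2$. Each edge becomes a path with an even number of steps of length $N$.

On each edge choose one segment of ten steps that comes from a unit segment of the drawing. Replace the marks at positions 4 and 5 by a single *wide* point at position $4.5$. Each edge now has an odd number of steps. Subdividing an edge into an odd path by ordinary vertices does not change either Holant value in (4).

Finally, replace the mark at each gate by a translate of $X$ centered there. The four neighboring marks are exactly its terminals. Call the remaining marks *regular*. Let $S$ consist of the regular points, the wide points and the translates of $X$. Then $|S|$ is odd.

Fix $i\in\{0,1\}$ and let $S_i=S\cup\{\beta_i\}$. Its size is $s=O(W^2)$. Assign radii as follows.

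| Point | Radius $y$ |
|---|---|
| regular | $N/2$ |
| wide | $N$ |
| translate of $x\in X$ | $\lVert x\rVert/2$ |
| $\beta_i$ | $7N/2$ |

Write $y(B)$ for the sum of the radii in $B$, and let $Y=y(S_i)$.

A *cell* is a translate of $X$ together with its four terminals. A *bond* is a pair of regular or wide points joined by one step, or the pair $\{\beta_i,v_i\}$. Cells and bonds are called *blocks*. The *excess* of two distinct points is $d(u,v)-y_u-y_v$. The construction has two properties.

- **(P1)** Every excess is nonnegative. It is at least $\eta N$ unless the two points share a block.
- **(P2)** Two points share at most one block. Four points that pairwise share blocks lie in one cell.

To check (P1), note that nonconsecutive points of the drawing in $(N\mathbb Z)^2$ are at distance at least $(1+\eta)N$. A wide point is at distance $3N/2$ from its two neighbors, at least $5N/2$ from all other regular points and gate centers, and at least $4N$ from other wide points. Every $x\in X$ has $\|x\|+y_x\le N/2$. So, against points outside its copy of $X$, its excess is at least that of a regular point placed at the gate center. Pairs within a cell were treated in Theorem 7. The pair $\{\beta_i,v_i\}$ has excess 0, and every other pair containing $\beta_i$ has excess at least $N$. A shortcut through a boundary vertex has length at least $8N$ and does not affect these bounds. Property (P2) holds because every edge has at least nine steps.

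**Step 2: Good lines.** Call a line from $u$ to $v$ *good* if every vertex $x$ on it satisfies
$$d(u,x)+d(x,v)\le y_u+y_v+\eta N/8. \tag{14}$$
A family is good if all its lines are good. By (P1) and (P2), the ends of a good line lie in a unique common block.

Let $B\subseteq S_i$ have even size. Lemma 3(a), Corollary 6 and (P1) give
$$\langle B\rangle\le L^{O(|B|)}e^{-my(B)},\qquad \sum_{\gamma\text{ not good}}\rho(\gamma)\le L^{O(|B|)}e^{-my(B)-m\eta N/8}. \tag{15}$$
For the second bound we sum over the pairing, a line that is not good, and a vertex violating (14). Both bounds hold in $\Gamma$ and in every subgraph containing $B$.

Consider good lines with four distinct ends $u,v$ and $u',v'$. Suppose they come within distance $\eta N/8$ of each other. Then the distances from some vertex to the four ends sum to at most $y(\{u,v,u',v'\})+\eta N/2$. By the triangle inequality, each of the three pairings of these ends has total excess at most $\eta N/2$. By (P1) and (P2), all four ends lie in one cell. Therefore good lines with distinct ends that belong to different blocks are more than $\eta N/8$ apart.

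**Step 3: Factorization.** A *cover* assigns to each block $j$ a subset $B_j$ of that block, of even size, such that the sets $B_j$ partition $S_i$. Empty parts are allowed and are ignored below.

A good family $\gamma$ for $S_i$ determines a cover, together with a good family $\gamma_j$ for each $B_j$. Conversely, take a cover and any good families for its parts. By Step 2, they inspect disjoint sets of edges, and no line meets a point of another part. The explorations do not affect one another, so they interleave to a unique good family for $S_i$. This correspondence is a bijection.

For the bond $\{\beta_i,v_i\}$, let $\Lambda_j=\Gamma$. For any other block, let $\Lambda_j$ be the horizontal translate of $\Lambda$ centered at the gate or at the midpoint of the bond. These boxes lie in $\Gamma$. By (14), their good lines stay within distance $2N$ of the center. So the endpoints of inspected edges are at distance at least $N-1$ from the endpoints of edges outside the box.

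Apply Lemma 3(b) to split off the sets $\Delta(\gamma_j)$ one at a time. Then apply it to each $\Delta(\gamma_j)$ and the edges outside $\Lambda_j$. With Corollary 6 this gives
$$\rho_\Gamma(\gamma)=\big(1\pm L^{O(1)}e^{-m\eta N/4}\big)\prod_j\rho_{\Lambda_j}(\gamma_j).$$
Sum over good families, and use (15) to restore the remaining families on both sides. There are $L^{O(s)}$ covers, so
$$\Big|\langle S_i\rangle_\Gamma-\sum_{\text{covers}}\prod_j\langle B_j\rangle_{\Lambda_j}\Big|\le L^{O(s)}e^{-mY-m\eta N/8}. \tag{16}$$

**Step 4: Identifying the sum.** A bond between regular points has value $\alpha$. All bonds with a wide point have a common value $\alpha'$. The boundary bond has value $\alpha''=G_\Gamma(\beta_i,v_i)$, which is the same for both $i$ by mirror symmetry. Lemma 4 gives
$$\alpha\ge L^{-O(1)}e^{-mN},\qquad\alpha'\ge L^{-O(1)}e^{-3mN/2},\qquad\alpha''\ge L^{-O(1)}e^{-4mN}.$$
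For the last bound, take $h=2N$ and contract the part of the tube in $x_1\le0$. Each exponent is $-m$ times the sum of the two radii.

Every cover pairs $\beta_i$ with $v_i$ and uses exactly one bond at each wide point. In each cell it takes all of $X$ and an even set $\tau_A$ of terminals, with value $\langle X\rangle\alpha^{|A|/2}g_A$. Let $s_0,s_1,s_2$ be the numbers of regular points, wide points and gates. The sum over covers is then $\kappa\cdot\operatorname{Holant}(\Omega-v_i)$, where
$$\kappa=\alpha''\,(\alpha')^{s_1}\,\alpha^{(s_0-s_1-1)/2}\,\langle X\rangle_\Lambda^{s_2}.$$
This factor is independent of $i$. By Theorem 7, $\kappa\ge L^{-O(s)}e^{-O(rs)}e^{-mY}$. Dividing (16) by $\kappa$ and using (13), we get
$$\big|\kappa^{-1}\langle S_i\rangle_\Gamma-\operatorname{Holant}(\Omega-v_i)\big|\le e^{O(W^3)-m_0\eta W^4/8}\le\tfrac12$$
for large $M$. By (1), the decoder identifies an $i$ that maximizes $\langle S_i\rangle_\Gamma$. This $i$ satisfies (4). ∎

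## 6 Interpolating a Cross-over

In this section $g$ is any real signature of the form (3) with
$$0\le a,b,c\le2^B,\qquad\delta:=\delta(g)\ge2^{-B}. \tag{17}$$
The algorithm knows $B$ and can obtain answers to queries. It is not given $g$.

An *anchor* of a network is a perfect matching of the subgraph induced by its ordinary vertices. A network with positive integer weights and an anchor has Holant value at least 1.

**Lemma 9.** *Given a network $\Omega$ with positive integer weights in binary, and an anchor, we can compute $\operatorname{Holant}(\Omega)$ to additive error $2^{-j}$ in time polynomial in $|\Omega|$, $B$ and $j$.*

*Proof.* Subdivide each gate input by two ordinary vertices, and add the edge between them to the anchor. Keep the original weight on the part of the edge away from the gate. Start with the subnetwork consisting of all vertices, the anchor edges, and the edges incident to gates. Every anchor edge is forced, so the Holant value is the product of their weights.

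Add the other edges one at a time. They join ordinary vertices that are not adjacent to gates. Adding an edge $uv$ of weight $w$ to the current network $\Omega'$ multiplies its value by $1+wx$, where
$$x=\operatorname{Holant}(\Omega'-u-v)/\operatorname{Holant}(\Omega').$$
The denominator is at least 1, and all values are at most $2^{\mathrm{poly}(|\Omega|,B)}$. So it suffices to find each $x$ to polynomially many bits.

In the position of the missing edge, attach a pendant edge $uv_0$ of weight $P$, and a pendant path $v,v',v_1$ with weights $1,Q$. Make this face the outer face. Deleting $v_0$ gives the value $Q\operatorname{Holant}(\Omega')$. Deleting $v_1$ gives the value $P\operatorname{Holant}(\Omega'-u-v)$.

We turn this network into a query by standard planar replacements. Parallel edges add weights, and a path with weights $w,1,w'$ acts as an edge of weight $ww'$. Using such paths, we first give the edges at $v_0$ and $v_1$ weight 1. Horner's rule then replaces each weight $w$ by an unweighted gadget of size $O(1+\log w)$. An ordinary vertex of large degree can be split into two vertices joined through a new vertex of degree 2. These replacements preserve the Holant values and the parity of the number of ordinary vertices.

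The answer 0 implies $Q\ge Px-1$, and the answer 1 implies $Q\le Px+1$. Binary search on $Q$ finds $x$ to within $2/P$. Take $P$ to be a power of 2 with polynomially many bits. ∎

The *cross-over* is the signature with $f_\emptyset=f_{13}=f_{24}=f_{1234}=1$ and all other entries 0.

**Lemma 10.** *There is a fixed planar gadget with one gate whose signature is the cross-over. Its weights lie in*
$$\{1,\ -1,\ -a,\ 1-b,\ \delta/2-b,\ 2/\delta\},$$
*and its ordinary vertices have a perfect matching by internal edges.*

*Proof.* We use the signed cross-over from matchgate theory; see [CG14]. Take a ladder with three rungs, and attach the four inputs to its corners. Give the middle rung weight $-1$ and all other edges weight 1. Listing the perfect matchings gives the value 1 on $\emptyset$, $13$ and $24$, the value $-1$ on $1234$, and 0 elsewhere.

Given a gadget with signature $f$, choose two inputs $i,j$. Extend each by two ordinary vertices, and join the two inner new vertices by an edge of weight $\lambda$. If $i,j$ are cyclically adjacent, this is planar. If they are opposite, pass the new edge across the input between them by a signed cross-over.

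This operation adds $\lambda$ to $f_{ij}$. It also adds $\pm\lambda f_{\{1,2,3,4\}\setminus\{i,j\}}$ to $f_{1234}$, with the minus sign exactly when $i,j$ are opposite. No other entry changes. Hence $\delta(f)$ is preserved.

Start from $g$. Apply the operation with $\lambda=-a$ to the four adjacent pairs, with $\lambda=1-b$ to $13$, and with $\lambda=\delta/2-b$ to $24$. The adjacent entries become 0, and
$$f_{13}=1,\qquad f_{24}=\delta/2,\qquad f_{1234}=\delta-f_{13}f_{24}=\delta/2 .$$
Finally, extend input 2 by two ordinary vertices and give its inner edge weight $2/\delta$. The result is the cross-over. The rungs, together with the edges inside the added pairs of vertices, form the required matching. ∎

**Theorem 11.** *Given answers to queries for any $g$ satisfying (3) and (17), we can count the perfect matchings of an $n$-vertex graph in time polynomial in $n$ and $B$.*

*Proof.* We first approximate $g$. Attach a pendant path of two ordinary vertices to each input of a single gate, and call the outer ends $w_1,\dots,w_4$. Adding the edge $w_1w_2$ gives the value $1+a$. Adding $w_1w_3$ instead gives $1+b$. Adding both $w_1w_2$ and $w_3w_4$ gives $1+2a+c$. These three networks are planar and anchored. By Lemma 9 we obtain $a$, $b$, $c$ and $\delta$ to any polynomial number of bits.

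Find a perfect matching of the input graph, and output 0 if there is none. Draw the graph with its vertices in convex position and the matched pairs consecutive, perturbed so that no three edges cross at one point. The matched edges are not crossed. Replace every crossing by the gadget of Lemma 10. The resulting network is anchored, and its Holant value is the number of perfect matchings.

Replace the five weights other than 1 listed in Lemma 10 by variables. The Holant value becomes a real polynomial $\Phi(\lambda_1,\dots,\lambda_5)$ of degree at most $n'=O(n^4)$. Lemma 9 approximates $\Phi$ at every point of $\{1,\dots,n'+1\}^5$. Lagrange interpolation recovers its coefficients and amplifies the errors by at most $2^{\mathrm{poly}(n)}$.

By (17), the point $(-1,-a,1-b,\delta/2-b,2/\delta)$ has coordinates of absolute value $2^{O(B)}$, and we can approximate them to any polynomial number of bits. The coefficients of $\Phi$ are at most $2^{\mathrm{poly}(n,B)}$. So polynomial precision determines the value of $\Phi$ at this point to within $1/3$. Round to the nearest integer. ∎

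## 7 Main Theorem

It remains to choose the parameters in the right order.

*Proof of Theorem 1.* The tractable cases and the upper bound were given in Section 2. Suppose $q>0$ and $T\ge2$. We reduce from counting perfect matchings, which is #P-hard [Val79].

Given an $n$-vertex graph, put $\ell=2n$, $r=\ell^2$ and $B=2\lceil C\rceil r$, where $C$ is the constant of Theorem 7. For every signature satisfying (3) and (17), the algorithm of Theorem 11 asks only queries of size at most $M$, for a fixed polynomial $M=M(n)\ge r$. Choose $N$ and $L$ from $M$ by (13).

Since $L=n^{O(1)}$, we have $\ell\ge C\ln L$ for all large $n$. The finitely many smaller inputs are handled directly. By Theorem 7, the signature (6) satisfies (17). By Theorem 8, one call to the decoder answers each query. All calls use the same $L$, and hence the same signature. Theorem 11 now gives the number of perfect matchings in polynomial time. ∎

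**Remark 1.** The reduction never computes with $p$, $q$ or $m$. It learns the signature from the decoder. This is why hardness holds for arbitrary real noise rates.

**Remark 2.** Theorem 1 concerns exact decoding of worst-case syndromes. The binary search produces syndromes whose two classes are nearly tied. The theorem therefore does not exclude efficient decoders with nearly optimal failure probability. It also makes no claim outside the paramagnetic regime, where by Proposition 2 no decoder suppresses errors exponentially.

**Flowchart of the proof:**

```
          Counting perfect matchings
                     |   cross-over and interpolation (Lemma 10, Theorem 11)
                     v
     Holant values of anchored planar networks
                     |   binary search (Lemma 9)
                     v
       Queries for a signature g with δ(g) > 0
                     |   the signature (Theorem 7), simulation (Theorem 8)
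                     v
        MLD(p, q, T) with q > 0 and T ≥ 2
```
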